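\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\dist{\operatorname{dist}}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\bd{\mathbf d}
\newcommand\Td{T_{\bd}}
\newcommand\tP{\widetilde P}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\fise{f_{\mathrm{ISE}}}
\newcommand\muise{\mu_{\mathrm{ISE}}}

\begin{document}

\title[Counting paths in conditioned Galton--Watson trees]
{Counting paths in conditioned Galton--Watson trees by fixing the degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

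\begin{abstract}
Devroye and Janson showed that a critical Galton--Watson tree with finite
offspring variance, conditioned to have $n$ vertices, has on average
$O(nk)$ paths of length $k$, uniformly in $n$ and $k$.

We derive this from one elementary count: in a random tree with prescribed
outdegrees, the expected number of paths with two legs of given lengths is at
most the number of ordered pairs of siblings. The only outside input is the
classical local limit theorem, and the resulting bound is asymptotically sharp
for each $k$.

The same count gives a short proof, without singularity analysis, of their
theorem that the vertical profile converges to the density of ISE.
\end{abstract}

\maketitle

\section{Introduction and results}\label{S:intro}

Let $\xi$ be a random variable with values in $\{0,1,2,\dots\}$ such that
\begin{equation}\label{Axi}
\E\xi=1 \qquad\text{and}\qquad 0<\sigma^2:=\Var\xi<\infty,
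\end{equation}
and let $T_n$ be a Galton--Watson tree with offspring distribution $\xi$,
conditioned to have $n$ vertices. Throughout, $n$ ranges over the sizes that
have positive probability. Constants $C_1,C_2,\dots$ and $c_1$ depend only on
the law of $\xi$ and, where it appears, on that of the displacement $\eta$
below.

Write $P_k(\tau)$ for the number of unordered pairs of vertices at distance $k$
in a tree $\tau$. Our purpose is to give a simple proof of the following
theorem of Devroye and Janson \cite[Theorem 1.1]{DJ}. The explicit form
\eqref{t1} comes with the proof.

\begin{theorem}\label{T1}
For all $n\ge1$ and $k\ge1$ we have $\E P_k(T_n)\le C_1nk$. More precisely,
\begin{equation}\label{t1}
\E P_k(T_n)\le n\Bigl(1+\frac{k-1}2\,\sigma^2\kappa_n\Bigr),
\end{equation}
where $\kappa_n$ does not depend on $k$, and $\kappa_n\to1$ as $n\to\infty$.
\end{theorem}

\begin{remark}
For fixed $k$, $\E P_k(T_n)/n\to1+(k-1)\sigma^2/2$; see Janson
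\cite[Example 4.3]{Jsub}. Thus \eqref{t1} is asymptotically an equality.
\end{remark}

In a rooted tree, the path between $v$ and $w$ has two legs, which descend from
the last common ancestor $v\wedge w$. Let $\tP_{\ell,m}(\tau)$ count the
ordered pairs $(v,w)$ with $\dist(v,v\wedge w)=\ell$ and
$\dist(w,v\wedge w)=m$. We obtain Theorem~\ref{T1} together with its
refinement \cite[Theorem 1.5]{DJ}.

\begin{theorem}\label{T2}
For all $n\ge1$ and $\ell,m\ge0$ we have $\E\tP_{\ell,m}(T_n)\le C_2n$.
\end{theorem}

Two proofs of Theorem~\ref{T1} are given in \cite{DJ}. The first combines
Aldous's formula for a random fringe subtree \cite{Afringe} with a
decomposition at the root and bounds on the generation sizes of $T_n$, among
them \cite[Theorem 1.13]{Jcut}. The second, which also gives
Theorem~\ref{T2}, continues a generating function in three variables
analytically and applies singularity analysis. A scaling limit and moment
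estimates for the distance profile were later obtained by Berzunza Ojeda and
Janson \cite{BJ}.

We condition instead on the outdegrees $d_1,\dots,d_n$. For $\ell,m\ge1$, the
conditional mean of $\tP_{\ell,m}$ turns out to be $\sum_id_i(d_i-1)$ with each
term multiplied by a probability. Bounding these probabilities by $1$ removes
all dependence on $\ell$ and $m$, and it remains only to estimate the second
moment of one outdegree. The complete proof is in Section~\ref{S:main}.

\begin{remark}
The tools are old. Lemma~\ref{Lcount} is the edge-by-edge count from Pitman's
proof of Cayley's formula \cite{Pitman}, adapted to prescribed outdegrees; a
related count of trees containing a given forest is used by De\'ak
\cite{Deak}. The description of the outdegrees of $T_n$ as conditioned
independent variables is classical \cite{Kolchin}. Closest to
Lemma~\ref{Lpath} are the exact formulas for the path from the root to a random
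vertex in a tree with prescribed degrees, due to Broutin and Marckert
\cite{BrM} and Addario-Berry, Brandenberger, Hamdan and Kerriou \cite{ABHK}.
The link between distances in random trees and the birthday problem is also
well known; see Camarri and Pitman \cite{CP} and the account of the
Foata--Fuchs bijection in \cite{FF}. Our contribution is to apply these ideas
to $\tP_{\ell,m}$, through Lemmas \ref{Lpath} and~\ref{Lsmooth}.
\end{remark}

Since the count is exact, it also controls cancellation in the polynomial
\begin{equation*}
h_n(x,y):=\sum_{\ell,m\ge0}\E\tP_{\ell,m}(T_n)\,x^\ell y^m .
\end{equation*}

\begin{theorem}\label{T3}
For all $n\ge1$ and all complex $x,y$ with $|x|,|y|\le1$,
\begin{equation*}
|(1-x)(1-y)h_n(x,y)|\le C_3n.
\end{equation*}
\end{theorem}

In \cite[Theorem 1.4]{DJ} this bound is proved on a domain that reaches outside
the unit disc, as singularity analysis requires. We do not recover that
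extension, and none of the other results stated here needs it.

Theorem~\ref{T3} is enough for the application in \cite{DJ}. Let $\eta$ be an
integer valued random variable with $\E\eta=0$ and
$0<\sigma_\eta^2:=\Var\eta<\infty$, not supported on $q\bbZ$ for any $q\ge2$.
Attach independent copies of $\eta$ to the edges of $T_n$, and let $L_v$ be
their sum along the path from the root to $v$. The \emph{vertical profile} is
$X_n(j):=\#\{v:L_v=j\}$, $j\in\bbZ$, interpolated linearly to a function on
$\bbR$. Let $\fise$ be the density of the integrated superbrownian excursion
(ISE) of Aldous \cite{AISE}. The next result was conjectured by
Bousquet-M\'elou and Janson \cite{BMJ} and proved in \cite[Theorem 1.6]{DJ}.

\begin{theorem}\label{T4}
Let $\lambda_n:=\sigma_\eta\sigma^{-1/2}n^{1/4}$. As $n\to\infty$,
\begin{equation*}
g_n(x):=\frac{\lambda_n}{n}X_n(\lambda_nx)\dto\fise(x)
\end{equation*}
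in the space $C_0(\bbR)$ with the supremum norm.
\end{theorem}

Section~\ref{S:profile} deduces Theorem~\ref{T4} from Theorem~\ref{T3}, which
is proved in Section~\ref{S:gen}. Neither section is needed for
Theorems \ref{T1} and~\ref{T2}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S:main}

Fix non-negative integers $\bd=(d_1,\dots,d_n)$ with sum $n-1$. Give each
vertex $i\in\{1,\dots,n\}$ a row of $d_i$ \emph{slots}, and call $i$ their
\emph{owner}. Putting a vertex into a slot makes it a child of the owner. A
\emph{filling} puts distinct vertices into some of the slots, one in each,
without creating a cycle or a loop. A filling of $k$ slots is a rooted forest
with $n-k$ components, whose roots are the unused vertices. The fillings of all
$n-1$ slots are precisely the ordered rooted trees on $\{1,\dots,n\}$ in which
each $i$ has $d_i$ children. Let $\Td$ be a uniformly random such tree, and
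write $(N)_k:=N(N-1)\cdots(N-k+1)$.

\begin{lemma}\label{Lcount}
Every filling of $k$ slots extends to exactly $(n-1-k)!$ trees. Hence there are
$(n-1)!$ trees in all, and $\Td$ contains a given filling of $k$ slots with
probability $1/(n-1)_k$.
\end{lemma}

\begin{proof}
If $k<n-1$, consider the first empty slot. The vertices that may go into it are
the roots of the $n-1-k$ components that do not contain its owner. Now use
downward induction on $k$.
\end{proof}

Call a list of slots \emph{$i$-good} if their owners are distinct and different
from $i$. Let $a_i(j)$ be the probability that $j$ slots, drawn at random
without replacement from all $n-1$, form an $i$-good list. Thus $a_i(0)=1$, and
we set $a_i(j):=0$ for $j>n-1$.

\begin{lemma}\label{Lpath}
For all $\ell,m\ge1$,
\begin{equation}\label{exact}
\E\tP_{\ell,m}(\Td)=\sum_{i=1}^nd_i(d_i-1)\,a_i(\ell+m-2)
\le\sum_{i=1}^nd_i(d_i-1).
\end{equation}
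\end{lemma}

\begin{proof}
Let $k:=\ell+m$. If $k\ge n$, both sides of the identity vanish, because
$d_i\ge2$ leaves at most $n-3$ slots not owned by $i$. So let $k\le n-1$. A
possible path from $v$ to $w$, with top vertex $v\wedge w=i$ and legs of
lengths $\ell$ and $m$, is specified by three choices:
\begin{enumerate}
\item[(i)] the two slots of $i$ that lead towards $v$ and $w$, in
$d_i(d_i-1)$ ways;
\item[(ii)] the other $k-2$ slots, listed down the first leg and then down the
second; this is any $i$-good list, so there are $(n-1)_{k-2}\,a_i(k-2)$ ways;
\item[(iii)] the ends $v$ and $w$, distinct from each other and from the $k-1$
owners, in $(n-k+1)(n-k)$ ways.
\end{enumerate}
Indeed, each chosen slot must receive the owner of the next slot on its leg, or
the end of the leg if there is no next slot. This defines a filling of $k$
slots, and $\tP_{\ell,m}(\Td)$ is the number of choices whose filling is
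contained in $\Td$. There are $d_i(d_i-1)\,a_i(k-2)\,(n-1)_k$ choices with top
vertex $i$, and by Lemma~\ref{Lcount} each occurs with probability $1/(n-1)_k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and put
$S_n:=\xi_1+\dots+\xi_n$ and $p_j:=\P(\xi=j)$. Number the vertices of $T_n$ by
$1,\dots,n$ uniformly at random, and let $\bd$ be the resulting sequence of
outdegrees. Each numbered tree has probability proportional to
$\prod_ip_{d_i}$. So, given $\bd$, the tree is distributed as $\Td$. Since
every $\bd$ has the same number $(n-1)!$ of trees, $\bd$ is distributed as
$(\xi_1,\dots,\xi_n)$ conditioned on $S_n=n-1$. As $\E\xi(\xi-1)=\sigma^2$,
\begin{equation}\label{sib}
\E\sum_{i=1}^nd_i(d_i-1)
=n\sum_{j}j(j-1)p_j\,\frac{\P(S_{n-1}=n-1-j)}{\P(S_n=n-1)}
\le\sigma^2\kappa_nn,
\end{equation}
where $\kappa_n:=\max_s\P(S_{n-1}=s)/\P(S_n=n-1)<\infty$.

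Let $q$ be the greatest common divisor of the support of $\xi$. We have $p_0>0$
by \eqref{Axi}, so the local limit theorem \cite[Theorem VII.1]{Petrov} states
that
\begin{equation*}
\sqrt n\,\P(S_n=s)=\frac{q}{\sigma\sqrt{2\pi}}\,e^{-(s-n)^2/(2\sigma^2n)}+o(1),
\qquad\text{uniformly in }s\in q\bbZ.
\end{equation*}
Since $q$ divides $n-1$ whenever $T_n$ exists, $\kappa_n\to1$. In particular,
$\kappa_n$ is bounded.

By \eqref{exact} and \eqref{sib}, $\E\tP_{\ell,m}(T_n)\le\sigma^2\kappa_nn$ for
$\ell,m\ge1$. Moreover, $\tP_{k,0}=\tP_{0,k}$ is the number of vertices of
depth at least $k$, which is at most $n$. This proves Theorem~\ref{T2}, and
Theorem~\ref{T1} follows from
$P_k=\tP_{k,0}+\frac12\sum_{\ell=1}^{k-1}\tP_{\ell,k-\ell}$.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S:profile}

We follow the Fourier method of \cite{BMJ} and \cite{DJ}, and include the
details since they are brief. Two known facts are used. First, the random
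probability measures $\mu_n:=n^{-1}\sum_v\delta_{L_v/\lambda_n}$ converge in
distribution, for the weak topology, to the ISE measure $\muise$; see
\cite{AISE}, and \cite[Section 1]{BMJ} for this formulation. Second, $\muise$
almost surely has a continuous density $\fise$ with compact support
\cite[Theorem 2.1]{BMJ}.

Let $\varphi(t):=\E e^{\ii t\eta}$ and $Y_n(t):=n^{-1}\sum_ve^{\ii tL_v}$. The
function $\varphi$ has period $2\pi$, equals $1$ only on $2\pi\bbZ$, and
satisfies $1-\varphi(t)\sim\sigma_\eta^2t^2/2$ as $t\to0$. Hence
$|1-\varphi(t)|\ge c_1\sin^2(t/2)$ for all real $t$. Given the tree, a pair
$(v,w)$ with legs of lengths $\ell$ and $m$ has
$\E e^{\ii t(L_v-L_w)}=\varphi(t)^\ell\varphi(-t)^m$. Therefore
$\E|Y_n(t)|^2=n^{-2}h_n(\varphi(t),\varphi(-t))$, and Theorem~\ref{T3} gives
\begin{equation}\label{Y}
\sin^4(t/2)\,\E|Y_n(t)|^2\le C_4/n,\qquad t\in\bbR.
\end{equation}

The function $g_n$ is the convolution of $\mu_n$ with the triangular density on
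$[-1/\lambda_n,1/\lambda_n]$. Thus $g_n(x)\,dx\dto\muise$, and the Fourier
transform of $g_n$ is
\begin{equation*}
\widehat g_n(s)=Y_n(t)\,\frac{\sin^2(t/2)}{(t/2)^2},\qquad t:=s/\lambda_n.
\end{equation*}
By \eqref{Y} and the Cauchy--Schwarz inequality,
$\E|\widehat g_n(s)|\le\min(1,C_5s^{-2})$ for all $n$ and $s$. If $K_\eps$ is
the $N(0,\eps)$ density, Fourier inversion now yields
\begin{equation*}
\sup_n\E\|g_n-g_n*K_\eps\|_\infty
\le\frac1{2\pi}\int_{\bbR}\min(1,C_5s^{-2})\bigl(1-e^{-\eps s^2/2}\bigr)\,ds,
\end{equation*}
which tends to $0$ as $\eps\to0$. For fixed $\eps$, the map
$\mu\mapsto\mu*K_\eps$ from probability measures to $C_0(\bbR)$ is continuous,
by Fourier inversion and dominated convergence. So
$g_n*K_\eps\dto\fise*K_\eps$ in $C_0(\bbR)$. Finally, almost surely,
$\fise*K_\eps\to\fise$ uniformly as $\eps\to0$. By the standard approximation
theorem \cite[Theorem 3.2]{Bill}, these three statements imply $g_n\dto\fise$.
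\qed

\section{Proof of Theorem \ref{T3}}\label{S:gen}

We return to a fixed sequence $\bd$ and define
\begin{equation*}
G_i(x,y):=\sum_{\ell,m\ge0}a_i(\ell+m)\,x^\ell y^m.
\end{equation*}

\begin{lemma}\label{Lsmooth}
If $d_i\ge1$ and $|x|,|y|\le1$, then $|(1-x)(1-y)G_i(x,y)|\le6$.
\end{lemma}

\begin{proof}
Draw all the slots in random order. For $j\ge1$, let $b_j:=a_i(j-1)-a_i(j)$ be
the probability that the list first fails to be $i$-good at draw $j$. Then
$\sum_jb_j=1$, since a slot of $i$ is eventually drawn. We claim that
\begin{equation}\label{delete}
(j-1)\,b_{j+1}\le j\,b_j,\qquad j\ge1.
\end{equation}
We may assume $j+1\le n-1$. For $1\le r\le j$, let $A_r$ be the event that the
list of the first $j+1$ draws, with the $r$th deleted, first fails at its last
entry. By exchangeability, $\P(A_r)=b_j$. If the original list first fails at
draw $j+1$, then that slot shares its owner with at most one earlier slot.
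Deleting any other earlier slot preserves the failure, so at least $j-1$ of the
events $A_r$ occur. Taking expectations proves \eqref{delete}.

By \eqref{delete}, $j(b_{j+1}-b_j)_+\le b_{j+1}$. Also
$\sum_jj(b_j-b_{j+1})=\sum_jb_j=1$. Using $|z|=2z_+-z$, we get
\begin{equation}\label{var}
\sum_{j\ge1}j\,|b_{j+1}-b_j|\le2\sum_{j\ge1}b_{j+1}+1\le3.
\end{equation}
Now expand
\begin{equation*}
(1-x)(1-y)G_i(x,y)
=1-\sum_{j\ge1}b_j(x^j+y^j)
+\sum_{\ell,m\ge1}(b_{\ell+m-1}-b_{\ell+m})\,x^\ell y^m.
\end{equation*}
There are $j$ pairs $\ell,m\ge1$ with $\ell+m-1=j$. Hence, by \eqref{var}, the
absolute values of the coefficients sum to at most $1+2+3=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $U(x):=\sum_{k\ge0}\E\tP_{k,0}(\Td)\,x^k$. Its coefficients decrease from
$n$ to $0$, so $|(1-x)U(x)|\le2n$ for $|x|\le1$. By \eqref{exact},
\begin{equation*}
\sum_{\ell,m\ge0}\E\tP_{\ell,m}(\Td)\,x^\ell y^m
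=U(x)+U(y)-n+xy\sum_{i=1}^nd_i(d_i-1)\,G_i(x,y).
\end{equation*}
After multiplication by $(1-x)(1-y)$, each of the first three terms has modulus
at most $4n$, and the last has modulus at most $6\sum_id_i(d_i-1)$ by
Lemma~\ref{Lsmooth}. Averaging over $\bd$ and using \eqref{sib}, we obtain
\begin{equation*}
|(1-x)(1-y)h_n(x,y)|\le(12+6\sigma^2\kappa_n)\,n.\qedhere
\end{equation*}
\end{proof}

\end{document}
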